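\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\longc}{,\ldots,}
\newcommand{\longu}{\cup\dotsb\cup}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Additive Bases in Abelian Groups of Given Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $k(m)$ be the least integer such that, in every finite abelian group of
exponent $m$, the multiset union of any $k(m)$ generating subsets is an
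additive basis. We prove that
  $$ k(m)\le m+(1+o(1))\,m/\ln m. $$
This removes the dependence on the order of the group from a theorem of Lev,
Muzychuk, and Pinchasi, and the main term is best possible. For prime $m$ it
asymptotically halves the recent bound of Keevash and Zhou.

The strong additive basis conjecture predicts that $k(m)\le m$ when $m$ is
prime. We show that this inequality fails for every $m$ which is not a prime
power. Moreover, $k(m)>m+m/(\ln m)^2$ for infinitely many $m$, so that the
second term of our upper bound is also best possible, up to a factor of
$\ln m$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A finite multiset of elements of an abelian group $G$ is an \emph{additive
basis} of $G$ if every element of $G$ is the sum of one of its submultisets,
the empty one included. For $m\ge2$ let $k(m)$ be the least $k$, a priori
possibly infinite, with the following property: whenever $B_1\longc B_k$ are
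generating subsets of a finite abelian group of exponent $m$, their multiset
union is an additive basis. We have $k(2)=1$, and the subsets $\{1\}$ of
$\Z_m:=\Z/m\Z$ show that $k(m)\ge m-1$.

The additive basis conjecture of Jaeger, Linial, Payan, and Tarsi \cite{jlpt}
says that $k(p)$ is finite for every prime $p$, and its strong form says that
$k(p)\le p$. Alon, Linial, and Meshulam \cite{alm} showed that $O(p\ln n)$
bases suffice in $\Z_p^n$. Lev, Muzychuk, and Pinchasi \cite{lmp} extended
this to all groups $G$ of exponent $m$, under the assumption
$k>2m\ln\log_2|G|$; for further results of this kind see \cite{ars,hq}, and
for a weak form of the conjecture see \cite{npt}. Very recently, Keevash
\cite{kee} and Zhou proved that $k(p)\le2(p-1)$, the case $p=3$ being due to
Yu; the history is described in \cite{kee}. The strong form would follow from
a conjecture on permanents in characteristic $p$, whose counterpart in
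characteristic zero was established by Wu and Yang \cite{wy}.

Our first result applies to all exponents, does not involve $|G|$, and is
asymptotically sharp.

\begin{theorem}\label{t:upper}
Suppose that $B_1\longc B_k$ generate, each on its own, a finite abelian group
$G$ of exponent $m\ge3$. If
  $$ k\ge m+\frac m{\ln m-1}+2\ln m, $$
then the multiset union $B_1\longu B_k$ is an additive basis of $G$.
\end{theorem}

Thus $k(m)=(1+o(1))m$. The bound of Theorem \ref{t:upper} is smaller than
$2(p-1)$ for every prime $m=p\ge19$.

One would now like to drop the lower-order terms and prove that $m$
generating subsets always suffice. Our second result shows that this is false,
and that the excess over $m$ can be very large. Write $m=q_1\dotsb q_s$, where
$q_1\longc q_s$ are powers of distinct primes, and put
  $$ \sigma(m):=q_1+\dotsb+q_s. $$

\begin{theorem}\label{t:lower}
If $m\ge2$ is not a prime power, then
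  $$ k(m)\ge m+\frac m{18\,\sigma(m)}. $$
In particular, $k(m)>m$.
\end{theorem}

For instance, the group $\Z_2^{10}\oplus\Z_3^{12}$, of exponent $6$, has six
generating subsets whose union is not an additive basis. If $m$ is the
product of all primes up to $y$, then $\ln m\sim y$ and
$\sigma(m)\sim y^2/(2\ln y)$ by the prime number theorem. For these $m$ the
two theorems give
  $$ \Big(\frac19+o(1)\Big)\frac{m\ln\ln m}{(\ln m)^2}
                        \le k(m)-m \le (1+o(1))\,\frac m{\ln m}. $$
Hence the term $m/(\ln m-1)$ in Theorem \ref{t:upper} cannot be replaced by
$O(m/(\ln m)^2)$, let alone by a smaller power of $m$.

We do not know the exact maximal order of $k(m)-m$. Nor do we decide whether
$k(m)\le m$ for prime powers; in particular, the strong conjecture for primes
is obtained here only asymptotically.

Theorem \ref{t:upper} is proved in Section \ref{s:upper} by interpolation over
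the complex numbers. The passage from a singular weight to an interpolating
polynomial is the classical method of H\"ormander, Bombieri, and Nadel
\cite{hor,bom,nad}; the details are in the Appendix. For related uses of
vanishing theorems and filtrations, see \cite{ai,flat} on lattice points in
convex bodies and \cite{fuj} on Fujita's conjecture. We construct the weight
by counting initial exponents, as in the theory of Okounkov bodies \cite{lm},
and then balancing degrees with a fixed point theorem. Theorem \ref{t:lower}
is proved in Section \ref{s:lower} by two elementary constructions.

\section{The upper bound}\label{s:upper}

As in \cite{npt}, we look for a part of the multiset whose subset sums fill a
subgroup, and then pass to the quotient.

\begin{proposition}\label{p:subgroup}
Let $m\ge3$ and $N\ge1$, and let $g_1\longc g_N$ be elements of a finite
abelian group $G$ with $mG=0$. If
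  $$ N\ge\Big(\frac m{\ln m-1}+2\Big)\ln|G|, $$
then there is a non-empty set $S\seq[1,N]$ such that the sums
$\sum_{i\in I}g_i$ with $I\seq S$ form a subgroup of $G$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $H$ be a maximal subgroup with the property that the terms of
$B_1\longu B_k$ lying in $H$ form an additive basis of $H$; the zero subgroup
has this property. Suppose that $H\ne G$. Every $B_i$ generates $G$, and hence
has at least $\ln|G/H|/\ln m$ elements outside $H$. Since
  $$ \frac k{\ln m}\ge\frac m{\ln m-1}+2, $$
Proposition \ref{p:subgroup} applies to the images in $G/H$ of the terms lying
outside $H$. Thus, some of these terms have subset sums which form, modulo
$H$, a non-zero subgroup $H'/H$. Together with the terms lying in $H$ they
give an additive basis of $H'$, contrary to the choice of $H$.
\end{proof}

We now keep the assumptions of Proposition \ref{p:subgroup} and introduce some
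notation. Assign to the monomial $z^x=z_1^{x_1}\dotsb z_N^{x_N}$ the
\emph{weight} $x_1g_1+\dotsb+x_Ng_N\in G$. Call a non-zero polynomial
$f\in\C[z_1\longc z_N]$ \emph{pure} if all its monomials have the same weight.
Products of pure polynomials are pure, and so are the binomials $z_i^m-1$. Put
  $$ \|f\|:=\deg_{z_1}f+\dotsb+\deg_{z_N}f. $$
Write $\one:=(1\longc1)$, and let $\supp f$ be the set of all
$\alpha\in\Z_{\ge0}^N$ such that $(z-\one)^\alpha$ occurs in the Taylor
expansion of $f$ \emph{at the point $\one$}. A \emph{monomial order} is a
total order on $\Z_{\ge0}^N$ which is compatible with addition and has $0$ as
its least element. Given such an order, we denote by $\ini(f)$ the least
element of $\supp f$. Both $\ini(\cdot)$ and $\|\cdot\|$ turn products into
sums.

\begin{lemma}\label{l:order}
For every monomial order there are an integer $M\ge1$ and a pure polynomial
$f$ such that $\ini(f)=M\one$ and $\|f\|<3MN$.
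\end{lemma}

\begin{proof}
For $\alpha\in\R_{\ge0}^N$ let $D(\alpha)$ be the infimum of
$\sum_jc_j\|f_j\|$ over all finite representations
$\alpha=\sum_jc_j\ini(f_j)$ with $c_j\ge0$ and $f_j$ pure. Representations
exist, since $\ini(z_i^m-1)$ is the $i$th unit vector. It suffices to show
that $D(\one)<3N$. Indeed, rational points are dense in a rational polyhedron,
so we can then represent $\one$ with rational $c_j$ and
$\sum_jc_j\|f_j\|<3N$. If $M$ is a common denominator of the $c_j$, then
$f=\prod_jf_j^{Mc_j}$ is as required.

The function $D$ is finite, convex, and positively homogeneous. Let
$w\in\R^N$ be a subgradient of $D$ at the interior point $\one$. Then
$D(\one)=w_1+\dotsb+w_N$, and
\begin{equation}\label{e:w}
  w\cdot\ini(f)\le D(\ini(f))\le\|f\|\quad\text{for every pure }f.
\end{equation}
In particular, $w_i\le m$ for all $i$.

Fix real numbers $s_1\longc s_N\ge0$, and for a large integer $L$ let $R$ be
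the set of integer points in $\prod_i[0,s_iL]$. At least $|R|/|G|$ of the
monomials $z^x$ with $x\in R$ have the same weight. By Gaussian elimination,
$\ini(f)$ takes at least $|R|/|G|$ distinct values as $f$ runs over their
non-zero linear combinations. Each of these values $\alpha$ lies in $R$, and
satisfies $w\cdot\alpha\le L\sum_is_i$ by \eqref{e:w}. Therefore
  $$ \frac1{|G|}\le\frac1{|R|}\sum_{\alpha\in R}
                         \exp\Big(\sum_is_i-\frac{w\cdot\alpha}L\Big). $$
Letting $L\to\infty$, we get
\begin{equation}\label{e:h}
  \sum_{i=1}^Nh(s_i,w_i)\le\ln|G|,\quad\text{where}\quad
                          h(s,v):=-\ln\int_0^1e^{s(1-vx)}\,dx.
\end{equation}

Put $\beta:=(\ln m-1)/m$, so that $0<\beta\le e^{-2}<0.14$. We claim that for
every real $v\le m$ there is $s\ge0$ with
\begin{equation}\label{e:line}
  h(s,v)\ge\beta(v-2)-\frac32\,\beta^2.
\end{equation}
For $v\le2$ take $s=0$. For $2\le v\le3$ take $s=2\beta$; since
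$\sinh x\le xe^{x^2/6}$ for $x\ge0$, we have
  $$ h(2\beta,v)=\beta(v-2)-\ln\frac{\sinh\beta v}{\beta v}
                                    \ge\beta(v-2)-\frac{\beta^2v^2}6. $$
For $3\le v\le m$ take $s=1$. The function
  $$ h(1,v)=\ln v-1-\ln(1-e^{-v}) $$
is concave in $v$, by H\"older's inequality applied to the integral in
\eqref{e:h}. Also, $h(1,3)>0.14>\beta$ and $h(1,m)>\beta m$. Hence
$h(1,v)\ge\beta(v-2)$ throughout $[3,m]$, and the claim follows.

By assumption, $\ln|G|\le\beta N/(1+2\beta)$. Combining \eqref{e:h} and
\eqref{e:line}, we obtain
  $$ D(\one)=\sum_{i=1}^Nw_i
              \le\Big(2+\frac32\,\beta+\frac1{1+2\beta}\Big)N<3N, $$
where the last inequality holds because $0<\beta<1/6$.
\end{proof}

We need two analytic facts, both proved in the Appendix. Integrals are taken
with respect to the Lebesgue measure on $\C^n$, and $C$ denotes constants
independent of $z$.

\begin{lemma}\label{l:int}
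If $p\in\C[z_1\longc z_n]$ satisfies $\ini(p)=M\one$ for some monomial order
and some $M\ge1$, then $|p|^{-2c/M}$ is integrable near $\one$ for every
$c\in(0,1)$.
\end{lemma}

\begin{proposition}\label{p:interp}
Let $\Gamma$ be a subgroup of $\{z\in\C^n\colon z_1^m=\dotsb=z_n^m=1\}$, and
let $\phi$ be a plurisubharmonic function on $\C^n$, invariant under
coordinatewise multiplication by the elements of $\Gamma$. Suppose that there
are $d<3$ and positive numbers $u_1\longc u_n$ with sum $1$ such that
\begin{itemize}
\item[(a)] $e^{\phi(z)}\le C\prod_i(1+|z_i|^2)^d$ on $\C^n$;
\item[(b)] $e^{\phi(z)}\le C\rho(z)^2$ near $\one$, where
  $\rho(z):=\max_i|z_i-1|^{1/u_i}$;
\item[(c)] $e^{-c\phi}$ is integrable near $\one$ for every $c\in(0,1)$.
\end{itemize}
Then every function $\Gamma\to\C$ is the restriction of a polynomial of degree
at most $1$ in each variable.
\end{proposition}

Lemma \ref{l:order} controls only the average of the degrees in the separate
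variables, whereas (a) requires a bound on each of them. We get such a bound
by mixing several monomial orders and discarding some of the variables.

\begin{proof}[Proof of Proposition \ref{p:subgroup}]
The monomial orders form a closed, and hence compact, subset of the product
space $\{0,1\}^{\Z_{\ge0}^N\times\Z_{\ge0}^N}$ of binary relations. For fixed
$f$ and $M$ the condition $\ini(f)=M\one$ involves finitely many comparisons,
and so defines an open set of orders. Consequently, finitely many of the
polynomials given by Lemma \ref{l:order}, say $f_1\longc f_r$, serve all
orders. Raising them to suitable powers, we assume that $M$ is the same for
all of them. Each of the vectors
  $$ d^{(j)}:=\frac1M\,(\deg_{z_1}f_j\longc\deg_{z_N}f_j) $$
has coordinate sum smaller than $3N$.

Let $\Delta:=\{u\in\R_{\ge0}^N\colon u\cdot\one=1\}$, and consider the closed
sets
  $$ \Delta_j:=\{u\in\Delta\colon u\cdot\alpha\ge M
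                               \text{ for all }\alpha\in\supp f_j\}. $$
They cover $\Delta$. To see this, order the exponents by the value of
$u\cdot\alpha$, breaking ties lexicographically; if $f_j$ serves this order,
then $u\in\Delta_j$. To a point $(u,d)$ of
$\Delta\times\conv\{d^{(1)}\longc d^{(r)}\}$ assign the set
  $$ \{u'\in\Delta\colon u'\cdot d=\min_id_i\}
                            \times\conv\{d^{(j)}\colon u\in\Delta_j\}. $$
This correspondence of a compact convex set into itself has non-empty convex
values and a closed graph. By Kakutani's theorem \cite{kak} it has a fixed
point $(u,d)$. Let $S:=\{i\colon u_i>0\}$. We then have
\begin{equation}\label{e:fixed}
  d=\sum_{j\in J}\lambda_jd^{(j)},\qquad d_i=\min_ld_l<3
                                           \quad\text{for all }i\in S,
\end{equation}
where the $\lambda_j$ are positive with sum $1$, and $u\in\Delta_j$ for all
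$j\in J$.

Let $T:=[1,N]\stm S$, and split the variables accordingly into $z_S$ and
$z_T$. For $j\in J$ write $f_j=\sum_xf_{jx}(z_S)\,z_T^x$, and define on $\C^S$
  $$ \phi_j:=\frac1M\ln\sum_x|f_{jx}|^2,\qquad
                                  \phi:=\sum_{j\in J}\lambda_j\phi_j. $$
These functions are plurisubharmonic. Let $\Gamma$ be the group of all vectors
$(\chi(g_i))_{i\in S}$, where $\chi$ is a character of $G$. Every non-zero
$f_{jx}$ is pure, so that the action of an element of $\Gamma$ multiplies it
by a root of unity. Hence $\phi$ is invariant under $\Gamma$. We check the
other assumptions of Proposition \ref{p:interp}.

Condition (a) follows from \eqref{e:fixed}, since
$e^{\phi_j}\le C\prod_{i\in S}(1+|z_i|^2)^{d_i^{(j)}}$.

For (b) and (c), let $U_j$ be the linear span of the polynomials $f_{jx}$. It
is also the span of the coefficients of $f_j$ expanded in powers of
$z_T-\one$. As $u\in\Delta_j$ and $u$ vanishes on $T$, we have
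$\sum_{i\in S}u_i\alpha_i\ge M$ whenever $p\in U_j$ and $\alpha\in\supp p$.
Thus $|f_{jx}|\le C\rho^M$ near $\one$, which gives (b).

Next, let $p_j\in U_j$ be the coefficient of $\prod_{i\in T}(z_i-1)^M$ in
$f_j$. Take an order with $\ini(f_j)=M\one$, and restrict it to the exponents
supported on $S$. For the restricted order we have $\ini(p_j)=M\one$. Since
$|p_j|^{2/M}\le Ce^{\phi_j}$, Lemma \ref{l:int} shows that $e^{-c\phi_j}$ is
integrable near $\one$ for every $c\in(0,1)$. Now (c) follows from the
convexity estimate $e^{-c\phi}\le\sum_j\lambda_je^{-c\phi_j}$.

By Proposition \ref{p:interp}, the monomials $\prod_{i\in I}z_i$ with
$I\seq S$ span the space of all functions on $\Gamma$. Monomials of equal
weight agree on $\Gamma$, so there are at least $|\Gamma|$ distinct sums
$\sum_{i\in I}g_i$. All of them lie in the subgroup $H$ generated by the $g_i$
with $i\in S$. Since $\Gamma$ is isomorphic to the character group of $H$, we
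have $|\Gamma|=|H|$, and the sums exhaust $H$.
\end{proof}

\section{Lower bounds via coverings by arcs}\label{s:lower}

Szegedy \cite{sze} related additive bases to coverings by hyperplanes. We use
a variant of this duality in which several consecutive values of a coordinate
are forbidden at once.

An \emph{arc} is a non-empty proper subset of $\Z_m$ consisting of consecutive
residues. Let $J$ be a finite set and $V$ a coset of a subgroup of $\Z_m^J$. A
set of coordinates $I\seq J$ is \emph{free} if the projection $V\to\Z_m^I$ is
surjective. We say that the \emph{forbidden sets} $F_j\seq\Z_m$ $(j\in J)$
\emph{cover} $V$ if every $x\in V$ has $x_j\in F_j$ for some $j$.

\begin{lemma}\label{l:cover}
Let $k\ge m$. Suppose that the sets $F_j$ cover $V$, and that $F_j$ is a
disjoint union of $c_j$ arcs. Suppose also that there are free sets
$I_1\longc I_k$, not necessarily distinct, such that each $j\in J$ belongs to
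at least
\begin{equation}\label{e:load}
  |F_j|+(k-m+1)\,c_j
\end{equation}
of them. Then $k(m)>k$.
\end{lemma}

We call the quantity \eqref{e:load} the \emph{load} of the coordinate $j$.

\begin{proof}
Replace the coordinate $j$ by $c_j$ identical coordinates, one for each arc.
The load is additive over the arcs, so the occurrences of $j$ in
$I_1\longc I_k$ can be distributed among the new coordinates with all the
assumptions preserved. We may therefore assume that each $F_j$ is an arc.
Write its complement as $a_j+[0,m-1-|F_j|]$, and let $a:=(a_j)_{j\in J}$.

Write $V=v+V_0$ with $V_0$ a subgroup. Let $G:=\Z_m^J/V_0$, and let $g_j\in G$
be the image of the $j$th unit vector. Since $I_i$ is free, the set
$B_i:=\{g_j\colon j\notin I_i\}$ generates $G$. Each $j$ is missing from at
most $m-1-|F_j|$ of the sets $I_i$. Hence every subset sum of $B_1\longu B_k$
has the form $\sum_jx_jg_j$ with $0\le x_j\le m-1-|F_j|$. If such a sum were
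equal to the image of $v-a$, then $a+x$ would be a point of $V$ avoiding all
forbidden sets. Thus $B_1\longu B_k$ is not an additive basis of $G$. If the
exponent of $G$ is a proper divisor of $m$, replace $G$ by $G\oplus\Z_m$ and
adjoin a generator of the new summand to every $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We first show that $k(m)>m$. Write $m=uv$ with coprime $v>u\ge2$. Take
independent parameters $x_0\longc x_u\in\Z_u$ and, for every pair $e=\{a,b\}$
with $0\le a<b\le u$, two further parameters $y_e,y_e'\in\Z_m$. Define
$z_e,z_e'\in\Z_m$ by
\begin{align*}
  z_e  &\equiv x_a-x_b\pmod u, & z_e  &\equiv y_e-y_e'\pmod v,\\
  z_e' &\equiv x_a-x_b\pmod u, & z_e' &\equiv y_e+y_e'-1\pmod v.
\end{align*}
The vectors $(y_e,y_e',z_e,z_e')_e$ obtained in this way form a coset $V$. For
$y_e$ and $y_e'$ we forbid all residues which are not congruent to $0$ or $1$
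modulo $v$. For $z_e$ and $z_e'$ we forbid the residue $0$.

These sets cover $V$. Indeed, by the pigeonhole principle there is a pair
$e=\{a,b\}$ with $x_a=x_b$. If both $y_e$ and $y_e'$ are congruent to $0$ or
$1$ modulo $v$, then $z_e=0$ or $z_e'=0$.

Take $k=m$. The set forbidden for $y_e$ and $y_e'$ consists of $u$ arcs of
length $v-2$, so these coordinates have load $m-u\le m-2$. The coordinates
$z_e$ and $z_e'$ have load $2$. The set $Y$ of all coordinates $y_e,y_e'$ is
free. For $a\in[0,u]$, let $I_a$ be obtained from $Y$ by replacing $y_e$ with
$z_e$ for all $e\ni a$. Similarly, let $I_a'$ be obtained from $Y$ by
replacing $y_e'$ with $z_e'$ for all $e\ni a$. The set $I_a$ is free, because
we can prescribe the $z_e$ with $e\ni a$ modulo $u$ by the choice of the $x_b$
with $b\ne a$, and modulo $v$ by the choice of the omitted $y_e$. The same
argument applies to $I_a'$.

Since $2(u+1)\le uv=m$, we can complete the list of the sets $I_a,I_a'$ to a
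list of $m$ free sets by adding copies of $Y$. Each of $z_e,z_e'$ lies in two
of these sets, and each of $y_e,y_e'$ in $m-2$ of them. Lemma \ref{l:cover}
gives $k(m)\ge m+1$. (For $m=6$ there are $18$ arcs and
$V_0\cong\Z_2^2\oplus\Z_6^6$, which yields the group mentioned in the
Introduction.)

This proves the theorem if $m\le18\sigma(m)$. Suppose now that
$m>18\sigma(m)$, and let
  $$ \delta:=\Big\lfloor\frac m{8\sigma(m)}-\frac14\Big\rfloor. $$
Then $\delta\ge2$ and $m/\sigma(m)<8\delta+10\le13\delta$. It is therefore
enough to show that $k(m)\ge m+\delta$. We apply Lemma \ref{l:cover} with
$k=m+\delta-1$.

Let $q$ run over the prime powers $q_1\longc q_s$. This time we take four
coordinates $x_q,x_q',y_q,y_q'\in\Z_m$ for each $q$, and define $V$ by the
conditions
  $$ x_q\equiv x_q'\ \text{ and }\ y_q\equiv y_q'\pmod{m/q},\qquad
                                              \sum_q(x_q+y_q)=-1. $$
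The set $I$ of all coordinates $x_q$ and $y_q'$ is free. Indeed, given their
values, put $x_q':=x_q$ and $y_q:=y_q'+t_qm/q$. As the greatest common divisor
of the numbers $m/q$ is $1$, the integers $t_q$ can be chosen so that the last
equation holds. By symmetry, the set $I'$ of all coordinates $x_q'$ and $y_q$
is free as well. We take $\lfloor k/2\rfloor$ copies of $I$ and
$\lceil k/2\rceil$ copies of $I'$. Since loads are integers and $k\ge m$, it
remains to find a covering of $V$ with all loads at most $m/2$.

Identify $\Z_m$ with the set of integers in $[0,m)$, and put
  $$ h_q:=\Big\lceil\frac m{2q}\Big\rceil+\delta,\qquad
                                         \ell_q:=q(4\delta+1), $$
  $$ A_q:=\{r\in\Z_m\colon r\bmod(m/q)\in[0,h_q)\}. $$
By the choice of $\delta$ we have $m/q\ge8\delta$, whence $h_q<m/q$, and also
$2\sum_q\ell_q\le m$. For $x_q'$ and $y_q'$ we forbid the complement of $A_q$.
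It consists of $q$ arcs, and the load is
  $$ q\Big(\frac mq-h_q\Big)+q\delta\le\frac m2. $$
For $x_q$ and $y_q$ we forbid $A_q\stm[0,\ell_q)$, which consists of at most
$q$ arcs. At least half of the elements of any initial segment of $[0,m)$ lie
in $A_q$, so the load is at most
  $$ qh_q-\frac{\ell_q}2+q\delta
            \le\frac m2+\frac q2+2q\delta-\frac{\ell_q}2=\frac m2. $$

Suppose that a point of $V$ avoids all these sets. Then $x_q',y_q'\in A_q$,
and since $A_q$ has period $m/q$, also $x_q,y_q\in A_q$. It follows that
$x_q,y_q\in[0,\ell_q)$ for every $q$. The integer $\sum_q(x_q+y_q)$ thus lies
in $[0,m-2]$, and is not congruent to $-1$ modulo $m$. This contradiction
shows that the forbidden sets cover $V$.
\end{proof}

\appendix
\section*{Appendix: Proofs of Lemma \ref{l:int} and
  Proposition \ref{p:interp}}

Both proofs follow standard lines. They use the following two published
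results.

\smallskip
\emph{Semicontinuity} (Demailly and Koll\'ar \cite[Theorem~0.2]{dk}). Suppose
that holomorphic functions $p_s$ converge to $p_0$ as $s\to0$, uniformly in a
neighborhood of the origin of $\C^n$. If $|p_0|^{-2b_0}$ is integrable near
the origin and $0<b<b_0$, then $|p_s|^{-2b}$ is integrable near the origin for
all sufficiently small $s$.

\smallskip
\emph{The $L^2$ estimate} (H\"ormander \cite{hor}, in the form given in
\cite[Chapter~VIII, Theorem~6.9]{dem}). Let $\psi$ be plurisubharmonic on
$\C^n$, let $0<\eps\le1$, and let $\omega$ be a smooth, $\bar\partial$-closed
$(0,1)$-form with $\int(1+|z|^2)|\omega|^2e^{-\psi}<\infty$. Then there is a
locally square-integrable function $v$ such that $\bar\partial v=\omega$ and
$\int(1+|z|^2)^{-\eps}|v|^2e^{-\psi}<\infty$.

\begin{proof}[Proof of Lemma \ref{l:int}]
We degenerate $p$ to its initial monomial, as in \cite{dfem}. Consider the
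vectors $\alpha-M\one$, where $\alpha\in\supp p$ and $\alpha\ne M\one$. The
order is compatible with addition, so no non-trivial combination of these
vectors with non-negative integer coefficients vanishes. Hence $0$ is not in
their convex hull, and there is $a\in\Z^n$ having a positive scalar product
with each of them. Therefore
  $$ p_s(t):=s^{-M(a\cdot\one)}\,p(1+s^{a_1}t_1\longc1+s^{a_n}t_n) $$
is a polynomial in $s$ and $t$, and $p_0$ is a non-zero multiple of
$(t_1\dotsb t_n)^M$. The function $|p_0|^{-2b_0}$ is locally integrable for
all $0<b_0<1/M$. By semicontinuity, $|p_s|^{-2c/M}$ is integrable near the
origin for some $s\ne0$. An invertible affine change of variables now gives
the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:interp}]
Put
  $$ Q(z):=\sum_{i=1}^n|z_i^m-1|^{2/u_i},\qquad
                                 \psi:=(1-\eps)\phi+\eps\ln Q. $$
For $0<\eps<1$ the function $\psi$ is plurisubharmonic and invariant under
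$\Gamma$. By (a), we can fix $\eps$ so small that
\begin{equation}\label{e:growth}
  (1+|z|^2)^\eps e^{\psi(z)}\le C\prod_{i=1}^n(1+|z_i|^2)^3.
\end{equation}
By (b), we have $e^\psi\le C\rho^2$ near $\one$. The set $\{\rho\le r\}$ has
volume $\prod_i\pi r^{2u_i}=\pi^nr^2$, and so $\rho^{-2}$ is not integrable
near $\one$. By invariance, $e^{-\psi}$ is not integrable near any point of
$\Gamma$.

Using (c), choose a ball $U$ centered at $\one$ so small that
$e^{-(1-\eps)\phi}$ is integrable on $U$, the only zero of $Q$ in $U$ is
$\one$, and the balls $\gamma U$ $(\gamma\in\Gamma)$ are disjoint. Given
$F\colon\Gamma\to\C$, take a smooth function $\eta$, compactly supported in
the union of these balls, which is identically equal to $F(\gamma)$ near each
$\gamma\in\Gamma$. On the support of $\bar\partial\eta$ the function $Q$ is
bounded away from zero, and hence $e^{-\psi}$ is integrable there. The $L^2$
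estimate provides a function $v$ with $\bar\partial v=\bar\partial\eta$ and
\begin{equation}\label{e:L2}
  \int(1+|z|^2)^{-\eps}|v|^2e^{-\psi}<\infty.
\end{equation}

The function $P:=\eta-v$ is entire. Near each $\gamma\in\Gamma$ the function
$v$ is holomorphic while $e^{-\psi}$ is not integrable, so \eqref{e:L2} forces
$v(\gamma)=0$. Thus $P=F$ on $\Gamma$.

Finally, write $P=\sum_xc_xz^x$. By Parseval's identity on the tori
$|z_i|=\mathrm{const}$, together with \eqref{e:growth} and \eqref{e:L2}, we
have
  $$ \sum_x|c_x|^2\prod_{i=1}^n\int_\C\frac{|z_i|^{2x_i}}{(1+|z_i|^2)^3}
          =\int_{\C^n}\frac{|P|^2}{\prod_i(1+|z_i|^2)^3}<\infty. $$
The one-variable integral on the left diverges when $x_i\ge2$. Hence $P$ has
degree at most $1$ in each variable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alm} N.~Alon, N.~Linial, and R.~Meshulam, Additive bases of vector
  spaces over prime fields, \emph{J. Combin. Theory Ser. A} \textbf{57}
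  (1991), 203--210.

\bibitem{ai} F.~Ambro and A.~Ito, Successive minima of line bundles,
  arXiv:1901.09341.

\bibitem{ars} B.~Arsovski, Additive bases via Fourier analysis,
  \emph{Combin. Probab. Comput.} \textbf{30} (2021).

\bibitem{bom} E.~Bombieri, Algebraic values of meromorphic maps,
  \emph{Invent. Math.} \textbf{10} (1970), 267--287.

\bibitem{dfem} T.~de~Fernex, L.~Ein, and M.~Musta\c t\u a, Multiplicities and
  log canonical threshold, \emph{J. Algebraic Geom.} \textbf{13} (2004),
  603--615.

\bibitem{dem} J.-P.~Demailly, \emph{Complex Analytic and Differential
  Geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem{dk} J.-P.~Demailly and J.~Koll\'ar, Semi-continuity of complex
  singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds,
  \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{34} (2001), 525--556.

\bibitem{flat} \emph{The flatness and subspace flatness conjectures},
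  preprint, arXiv:2612.28987.

\bibitem{hq} H.~Hatami and V.~de~Quehen, On the additive bases problem in
  finite fields, \emph{Electron. J. Combin.} \textbf{23} (2016), no.~3,
  Paper 3.33.

\bibitem{hor} L.~H\"ormander, $L^2$ estimates and existence theorems for the
  $\bar\partial$ operator, \emph{Acta Math.} \textbf{113} (1965), 89--152.

\bibitem{jlpt} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi, Group
  connectivity of graphs --- a nonhomogeneous analogue of nowhere-zero flow
  properties, \emph{J. Combin. Theory Ser. B} \textbf{56} (1992), 165--182.

\bibitem{kak} S.~Kakutani, A generalization of Brouwer's fixed point theorem,
  \emph{Duke Math. J.} \textbf{8} (1941), 457--459.

\bibitem{kee} P.~Keevash, A proof of the Additive Basis Conjecture,
  arXiv:2612.28575.

\bibitem{lm} R.~Lazarsfeld and M.~Musta\c t\u a, Convex bodies associated to
  linear series, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009),
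  783--835.

\bibitem{lmp} V.~F.~Lev, M.~E.~Muzychuk, and R.~Pinchasi, Additive bases in
  abelian groups, arXiv:0812.2613.

\bibitem{nad} A.~M.~Nadel, Multiplier ideal sheaves and K\"ahler--Einstein
  metrics of positive scalar curvature, \emph{Ann. of Math.} \textbf{132}
  (1990), 549--596.

\bibitem{npt} J.~Nagy, P.~P.~Pach, and I.~Tomon, Additive bases, coset
  covers, and non-vanishing linear maps, arXiv:2111.13658.

\bibitem{fuj} OpenAI, Fujita's freeness conjecture, preprint (2026),
  \texttt{github.com/openai/math}.

\bibitem{sze} B.~Szegedy, Coverings of abelian groups and vector spaces,
  arXiv:math/0411244.

\bibitem{wy} H.~Wu and N.~Yang, Proof of the weighted permanent conjecture,
  arXiv:2612.29378.

\end{thebibliography}

\end{document}
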